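\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Le}{Lemma}[section]
\newtheorem{Def}[Le]{Definition}
\newtheorem{St}[Le]{Proposition}
\newtheorem{Cor}[Le]{Corollary}
\newtheorem{Rem}[Le]{Remark}
\newtheorem{Th}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Me}{\mathcal{M}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\Sw}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bes}{\dot B^{-d}_{\infty,\infty}}
\newcommand{\scalprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Refined Maz'ya's $\Phi$-inequalities on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on every set $\Omega\subset\R^d$ on which Maz'ya's inequality $|\int_\Omega\Phi(K*f)|\lesssim\|f\|_{L_1}^p$ holds, it improves to
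$$\Big|\int_\Omega \Phi(K*f)\Big|\lesssim \|f\|_{L_1}\|K*f\|_{L_{p,\infty}}^{p-1}.$$
The kernel $K$ and the function $\Phi$ are positively homogeneous of orders $\alpha-d$ and $p=d/(d-\alpha)$ and are Lipschitz on the unit sphere. If $\Omega$ is a bounded domain with $C^{1,\mathrm{Dini}}$ boundary and $K$ does not vanish on a hemisphere, the weak norm may be taken over $\Omega$ alone. If $K$ is smooth, it may be replaced with the norm of $f$ in $\Bes$. The exponents are sharp. As a corollary, we refine the bounds of $\int_\Omega\Phi(\nabla u)$ in terms of $\Delta u$.
\end{abstract}

\section{Introduction}
The subject of this paper is the right hand side of Maz'ya's $\Phi$-inequalities. Let $0<\alpha<d$ and $p=d/(d-\alpha)$. Throughout, $K\colon\R^d\setminus\{0\}\to\R^\ell$ is a non-zero positively $(\alpha-d)$-homogeneous kernel, $\Phi\colon\R^\ell\to\R$ is positively $p$-homogeneous, and both are Lipschitz on the unit sphere. Convolution with $K$ does not map $L_1$ to $L_p$. It satisfies only the weak type estimate
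\begin{equation}\label{Weak}
\|K*f\|_{L_{p,\infty}(\R^d)}\lesssim\|f\|_{L_1(\R^d)},\qquad \|U\|_{L_{p,\infty}(D)}=\sup_{\lambda>0}\lambda\,\big|\{x\in D\mid |U(x)|>\lambda\}\big|^{1/p},
\end{equation}
see Chapter V of \cite{Stein}. Maz'ya \cite{Mazya} proposed to recover an integral estimate by allowing the integrand to change sign. His conjecture concerned the case $f=\Delta u$, $K*f=\nabla u$ on $\R^d$. Stolyarov proved it for general kernels in \cite{StWhole}, and then obtained the following result for domains. We write $S_\xi=\{\zeta\in S^{d-1}\mid\scalprod{\zeta}{\xi}>0\}$ and denote the surface measure by $\sigma$.

\begin{Th}[Theorem 1.2 in \cite{StDomains}]\label{OldTheorem}
On a bounded domain $\Omega$ whose boundary has a H\"older continuous normal, the estimate
\begin{equation}\label{Old}
\Big|\int_\Omega\Phi(K*f)\Big|\lesssim\|f\|_{L_1(\R^d)}^p
\end{equation}
for bounded compactly supported $f$ is equivalent to the condition
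\begin{equation}\label{Cancellation}
\int_{S_\xi}\Phi(K(\zeta))\,d\sigma(\zeta)=\int_{S_\xi}\Phi(-K(\zeta))\,d\sigma(\zeta)=0\quad\text{for all }\xi\in S^{d-1}.
\end{equation}
\end{Th}

Long and Zou removed the assumptions on the domain. In \cite{LZ1} they treated planar Dini domains with corners and, for quadratic $\Phi$ and the planar Newton kernel, all bounded open sets. In \cite{LZ2} they settled the general case. Let $\Omega\subset\R^d$ be measurable. We call a function $f\colon\R^d\to\R$ \emph{admissible} if it is bounded, has compact support, and, in the case $|\Omega|=\infty$, has zero mean. It is proved in \cite{LZ2} (for $d\geq2$) that \eqref{Old} holds for admissible $f$ exactly when the quantity
\begin{equation}\label{Test}
T(\Omega)=\sup_{y\in\R^d,\ 0<r<R,\ \pm}\ \Big|\int_{\Omega\cap\{r\leq|x-y|<R\}}\Phi(\pm K(x-y))\,dx\Big|
\end{equation}
is finite. That paper also covers vector valued $f$ and anisotropic kernels, which we do not consider.

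All these results have the same right hand side $\|f\|_{L_1}^p$. For the classical Sobolev inequality, a much smaller right hand side is available:
\begin{equation}\label{CDDD}
\int_{\R^d}|u|^{\frac d{d-1}}\lesssim\|\nabla u\|_{L_1}\|u\|_{\dot B^{1-d}_{\infty,\infty}}^{\frac1{d-1}},
\end{equation}
see \cite{CDPX}, \cite{CDDD}, and \cite{Ledoux}. The proofs in those papers use the coarea formula or truncations of $u$, and neither tool applies to \eqref{Old}. We show that $\Phi$-inequalities nevertheless admit a refinement of this kind: all powers of $\|f\|_{L_1}$ except the first may be traded for a weak norm.

\begin{Th}\label{DomainTheorem}
Let $\Omega\subset\R^d$ be a bounded domain with $C^{1,\mathrm{Dini}}$ boundary. The estimate
\begin{equation}\label{Refined}
\Big|\int_\Omega\Phi(K*f)\Big|\lesssim\|f\|_{L_1(\R^d)}\|K*f\|_{L_{p,\infty}(\R^d)}^{p-1}
\end{equation}
holds for all bounded compactly supported $f$ if and only if \eqref{Cancellation} holds. If \eqref{Cancellation} holds and $K$ does not vanish identically on any hemisphere, then moreover
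\begin{equation}\label{Intrinsic}
\Big|\int_\Omega\Phi(K*f)\Big|\lesssim\|f\|_{L_1(\R^d)}\|K*f\|_{L_{p,\infty}(\Omega)}^{p-1}.
\end{equation}
\end{Th}

By \eqref{Weak}, this implies Theorem~\ref{OldTheorem}. The assumption on the boundary means that it is locally the graph of a function whose gradient has a Dini modulus of continuity. We use only the following consequence. Let $n_z$ be the inward unit normal at $z\in\partial\Omega$, let $\Pi_z=\{x\mid\scalprod{x-z}{n_z}>0\}$, and let $B_r(z)$ be the open ball. There is a non-decreasing function $\omega\colon(0,\infty)\to[0,1]$ with $\int_0^1\omega(t)\,dt/t<\infty$ such that
\begin{equation}\label{Dini}
(\Omega\,\triangle\,\Pi_z)\cap B_r(z)\subset\{x\mid|\scalprod{x-z}{n_z}|\leq r\omega(r)\},\qquad z\in\partial\Omega,\ r>0.
\end{equation}
The constants in Theorem~\ref{DomainTheorem} depend on $\Omega$ only through $\omega$ and $\diam\Omega$.

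Our second theorem applies to arbitrary sets. It also involves the Besov norm
$$
\|f\|_{\Bes}=\sup_{x\in\R^d,\ r>0}\Big|\int_{\R^d}e^{-|x-y|^2/r^2}f(y)\,dy\Big|\leq\|f\|_{L_1}.
$$

\begin{Th}\label{SetTheorem}
Let $\Omega\subset\R^d$ be measurable and $T(\Omega)<\infty$. For every admissible $f$,
\begin{equation}\label{SetWeak}
\Big|\int_\Omega\Phi(K*f)\Big|\lesssim(1+T(\Omega))\,\|f\|_{L_1(\R^d)}\|K*f\|_{L_{p,\infty}(\R^d)}^{p-1}.
\end{equation}
If $K$ is $C^{d+1}$ smooth away from the origin, then also
\begin{equation}\label{SetBesov}
\Big|\int_\Omega\Phi(K*f)\Big|\lesssim(1+T(\Omega))\,\|f\|_{L_1(\R^d)}\|f\|_{\Bes}^{p-1}.
\end{equation}
The implicit constants do not depend on $\Omega$.
\end{Th}

Since \eqref{Old} forces $T(\Omega)<\infty$, the refined inequalities hold on every set on which the original one does. This includes the whole space and the halfspaces studied in \cite{StWhole} and \cite{StDomains}.

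The norm in \eqref{SetBesov} is the weakest possible in the following standard sense. Suppose a Banach space embeds continuously into the tempered distributions, and its norm is invariant under translations and under the dilations that preserve the $L_1$ norm. Then pairing with a Gaussian shows that its norm dominates that of $\Bes$. The exponents cannot be improved either, and \eqref{SetBesov} does not extend to all Lipschitz kernels.

\begin{St}\label{Sharpness}
Let $\Omega$ be a non-empty bounded open set.
\begin{enumerate}
\item Assume $\int_{\R^d}\Phi(K*g)\ne0$ for some $g\in C_0^\infty$ with zero mean. For every natural $N$ there is $f\in C_0^\infty$ with
$$
\|f\|_{L_1}\lesssim N,\qquad\|K*f\|_{L_{p,\infty}(\R^d)}+\|f\|_{\Bes}\lesssim1,\qquad\Big|\int_\Omega\Phi(K*f)\Big|\gtrsim N.
$$
Hence the exponents $(1,p-1)$ in \eqref{Refined}, \eqref{Intrinsic}, and \eqref{SetBesov} cannot be replaced with $(q,p-q)$ for any $q\in[0,1)$.
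\item If $2<\alpha<d$, there are $K$ and $\Phi$, Lipschitz on the unit sphere and satisfying \eqref{Cancellation}, for which $|\int_\Omega\Phi(K*f)|$ is not bounded by a multiple of $\|f\|_{L_1}\|f\|_{\Bes}^{p-1}$.
\end{enumerate}
\end{St}

For the functions in the first item, \eqref{Old} gives only the bound $O(N^p)$, while our inequalities give the true order $N$. We now specialize to Maz'ya's setting. In the two corollaries, $d\geq2$, $p=d/(d-1)$, and $\ell=d$. The first refines Corollary~1.1 of \cite{StDomains}, and the second is the counterpart of \eqref{CDDD}.

\begin{Cor}\label{DomainCorollary}
Let $\Omega$ be a bounded domain with smooth boundary, and let $\int_{S_\xi}\Phi\,d\sigma=0$ for all $\xi\in S^{d-1}$. Then, for all $u\in C^\infty(\bar\Omega)$,
$$
\Big|\int_\Omega\Phi(\nabla u)\Big|\lesssim\Big(\|\Delta u\|_{L_1(\Omega)}+\Big\|\frac{\partial u}{\partial n}\Big\|_{L_1(\partial\Omega)}\Big)\|\nabla u\|_{L_{p,\infty}(\Omega)}^{\frac1{d-1}}.
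$$
\end{Cor}

\begin{Cor}\label{SpaceCorollary}
Let $\int_{S^{d-1}}\Phi\,d\sigma=0$. Then, for all $u\in C_0^\infty(\R^d)$,
$$
\Big|\int_{\R^d}\Phi(\nabla u)\Big|\lesssim\|\Delta u\|_{L_1}\|\nabla u\|_{\dot B^{1-d}_{\infty,\infty}}^{\frac1{d-1}}.
$$
\end{Cor}

\begin{Rem}
The extra hypothesis in \eqref{Intrinsic} is automatic unless both $\Phi(K)$ and $\Phi(-K)$ vanish identically. Indeed, an odd function is determined by its integrals over hemispheres (see \cite{Rubin}), so \eqref{Cancellation} makes $\Phi(\pm K)$ even. If $K$ vanishes on a hemisphere, these two functions therefore vanish everywhere.
\end{Rem}

We borrow from \cite{StWhole} and \cite{StDomains} the telescopic summation over scales and the use of first moments to measure the distance to a point mass. The averaging of point mass models against $|f|$ divided by the local mass appears in Section~2 of \cite{LZ2}. Two further ingredients are needed here. When the weak norm is normalized to one, the desired bound is linear in $\|f\|_{L_1}$, so the errors must be summed with all large masses truncated. We do this by sampling $|f|$ with a Poisson process and counting well separated pairs of points. Also, the $L_{p,\infty}$ norm does not control the dyadic pieces of $K*f$, so we construct a stopping rule that skips the scales where they are large.

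Section~\ref{S2} contains the necessity statements and the proof of Proposition~\ref{Sharpness}. In Section~\ref{S3} we prove the summation estimates and state Theorem~\ref{CoreTheorem}, from which all the inequalities are derived. Its proof occupies Section~\ref{S4}. In Section~\ref{S5} we deduce Theorems~\ref{DomainTheorem} and~\ref{SetTheorem} and the corollaries.

\section{Necessity}\label{S2}
Put $\gamma=d-\alpha$, so that $\gamma p=d$ and $\gamma(p-1)=\alpha$. The assumptions on $\Phi$ give
\begin{equation}\label{Lip}
|\Phi(a)-\Phi(b)|\lesssim(|a|+|b|)^{p-1}|a-b|,\qquad a,b\in\R^\ell.
\end{equation}
In this section, $g_t(x)=t^{-d}g(x/t)$ and $e_t(x)=t(t+|x|)^{-\gamma-1}$. The next two lemmas are essentially contained in \cite{StDomains} and \cite{LZ2}. We include their short proofs.

\begin{Le}\label{TestNecessary}
If \eqref{Old} holds for all $f\in C_0^\infty$ with zero mean, then $T(\Omega)<\infty$.
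\end{Le}
\begin{proof}
Take $g\in C_0^\infty(B_1(0))$ with unit integral. Then $|K*g_t-K\chi_{\{|x|\geq t\}}|\lesssim e_t\leq|x|^{-\gamma}$. For $f=\pm(g_r-g_R)$, inequality \eqref{Lip} yields
$$
\int_{\R^d}\big|\Phi(K*f)-\Phi(\pm K)\chi_{\{r\leq|x|<R\}}\big|\lesssim\int_{\R^d}|x|^{-\alpha}(e_r+e_R)\,dx\lesssim1.
$$
It remains to apply \eqref{Old} to the translates of $f$.
\end{proof}

\begin{Le}\label{TestDini}
For a bounded domain with $C^{1,\mathrm{Dini}}$ boundary, $T(\Omega)<\infty$ is equivalent to \eqref{Cancellation}. In this case $T(\Omega)$ is bounded in terms of $K$, $\Phi$, $\omega$, and $\diam\Omega$.
\end{Le}
\begin{proof}
In polar coordinates, the integral in \eqref{Test} is $\int_r^R\Theta(t)\,dt/t$, where $\Theta(t)$ is the integral of $\Phi(\pm K)$ over $\{\zeta\in S^{d-1}\mid y+t\zeta\in\Omega\}$. Let $z\in\partial\Omega$ be a point closest to $y$, and let $\delta=|y-z|$. For $t>\delta$, by \eqref{Dini}, that subset of the sphere coincides with $S_{n_z}$ outside the belt $|\scalprod{\zeta}{n_z}|\leq\delta/t+3\omega(3t)$. Hence
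\begin{equation}\label{Belt}
\Big|\Theta(t)-\int_{S_{n_z}}\Phi(\pm K)\,d\sigma\Big|\lesssim\frac\delta t+\omega(3t),\qquad t>\delta.
\end{equation}
If $T(\Omega)<\infty$, we take $y=z$, $R=1$, and let $r\to0$. This gives \eqref{Cancellation} for $\xi=n_z$. Every $\xi$ has this form, since one may minimize $\scalprod{z}{\xi}$ over $\bar\Omega$.

Conversely, assume \eqref{Cancellation}. Then $\Phi(\pm K)$ has zero integral over the whole sphere, so $\Theta(t)=0$ for $t<\delta$. Clearly, $\Theta(t)=0$ for $t>\delta+\diam\Omega$. On the remaining interval, the integral of the right hand side of \eqref{Belt} against $dt/t$ is bounded uniformly in $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Sharpness}]
For the first item, we may assume $0\in\Omega$. Set $f=\sum_{j=1}^Ng_{\eps^j}$ with $\eps\leq1/2$. Then $\|f\|_{L_1}\lesssim N$. Since $g$ has zero mean, $|K*g_t|\lesssim e_t$. Thus $|K*f(x)|\lesssim\sum_je_{\eps^j}(x)\lesssim|x|^{-\gamma}$, which bounds the weak norm. The bound for the Besov norm follows by summing
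$$
\Big|\int e^{-|x-y|^2/r^2}g_t(y)\,dy\Big|\lesssim\min\big(t/r,(r/t)^d\big)
$$
over $t=\eps^j$. The functions $K*g_t$ are dilates of $K*g\in L_p$, and these dilations preserve both the $L_p$ norm and the integral of $\Phi$ over $\R^d$. Approximate $K*g$ in $L_p$ by a function supported in an annulus centered at the origin. For small $\eps$, its $N$ dilates have disjoint supports inside $\Omega$. By \eqref{Lip} and H\"older's inequality, $\int_\Omega\Phi(K*f)\to N\int_{\R^d}\Phi(K*g)$ as $\eps\to0$.

For the second item, let $K=(K',K'')$, where $K'(x)=|x_1||x|^{-\gamma-1}$ and $K''(x)=|x|^{-\gamma}$. Let $\Phi(a)=|a_1|^p-c|a_2|^p$, where $c$ is the mean of $|\zeta_1|^p$ over the sphere. Then $\Phi(\pm K)$ is even and has zero mean, so \eqref{Cancellation} holds. Write $x=(x_1,x')$. Since $\alpha>2$, the derivative $\partial_1^2K''$ is locally summable, and $\partial_1^2K'$ is the sum of a locally summable function and the locally finite measure $2|x'|^{-\gamma-1}dx'$ on the hyperplane $x_1=0$. Take a non-zero $g\in C_0^\infty(\Omega)$, $g\geq0$, and put $f^\lambda=\partial_1^2(g\cos\lambda x_1)$. By the Riemann--Lebesgue lemma, both
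$$
K''*f^\lambda(x)\qquad\text{and}\qquad K'*f^\lambda(x)-2\cos\lambda x_1\int_{\R^{d-1}}g(x_1,y')|x'-y'|^{-\gamma-1}\,dy'
$$
tend to zero boundedly on $\Omega$ as $\lambda\to\infty$. So $\int_\Omega\Phi(K*f^\lambda)$ has a positive limit. On the other hand, $\|f^\lambda\|_{L_1}\lesssim\lambda^2$ and
$$
\|f^\lambda\|_{\Bes}\lesssim\int_{\R^d}|\xi|^{-d}|\widehat{f^\lambda}(\xi)|\,d\xi\lesssim\lambda^{2-d}.
$$
Therefore, $\|f^\lambda\|_{L_1}\|f^\lambda\|_{\Bes}^{p-1}\lesssim\lambda^{p(2-\alpha)}\to0$.
\end{proof}

\section{Preliminary estimates}\label{S3}
From now on, $\Omega$ is a measurable set with $T(\Omega)<\infty$ and $f$ is admissible. We write
$$
d\mu=|f|\,dx,\qquad N=\|f\|_{L_1},\qquad U=K*f,\qquad\theta=2^{-\gamma/2},\qquad\bar t=\min(t,1).
$$
Fix a smooth radially non-increasing function $\varphi$ that equals $1$ on $B_{1/2}(0)$ and vanishes outside $B_1(0)$. For $n\in\Z$, put
$$
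K_{\leq n}(x)=K(x)\big(1-\varphi(2^{n+1}x)\big),\qquad K_n=K_{\leq n}-K_{\leq n-1},\qquad U_n=K_{\leq n}*f.
$$
The kernel $K_n(x)=2^{n\gamma}K_0(2^nx)$ is Lipschitz and is supported in $\{2^{-n-2}\leq|x|\leq2^{-n}\}$. We have
\begin{equation}\label{Limits}
\|U_n-U\|_{L_p(\Omega)}\to0\ \text{ as }n\to+\infty,\qquad\|U_n\|_{L_p(\Omega)}\to0\ \text{ as }n\to-\infty.
\end{equation}
Indeed, both convergences are uniform, which suffices if $|\Omega|<\infty$. Otherwise $f$ has zero mean. Then $U\in L_p(\R^d)$, the functions $U_n-U$, $n\geq0$, are supported in a fixed ball, and $|U_n(x)|\leq C_f(2^{-n}+|x|)^{-\gamma-1}$ for large negative $n$.

The signed and the total local masses of $f$ are
$$
m_n=\phi_n*f,\qquad M_n=\phi_n*|f|,\qquad\text{where }\phi_n(x)=\varphi(2^{n-4}x).
$$
The function $\phi_n$ equals $1$ for $|x|\leq8\cdot2^{-n}$ and vanishes for $|x|\geq16\cdot2^{-n}$.

Let $\D_n$ be the $n$th generation of the standard grid of half-open dyadic cubes, dilated by $d^{-1/2}$. A cube $Q\in\D_n$ has diameter $r_Q=2^{-n}$ and center $x_Q$, and $Q^{(k)}\in\D_{n-k}$ is its ancestor. Sums over $Q$ run over all generations. Let $B_Q(t)=B_{tr_Q}(x_Q)$ and $Q^*=B_Q(20)$. Define
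$$
\nu_Q=\mu(Q^*),\qquad\beta_Q=\min_{c\in\R^d}\int_{Q^*}\frac{|z-c|}{r_Q}\,d\mu(z),
$$
and let $c_Q$ be a point where the minimum is attained. Note that $\beta_Q\leq20\nu_Q$. We also need the masses
$$
b_Q=\mu(B_Q(4)),\qquad h_{Q,k}=\mu\big(B_Q(2^{k+1})\setminus B_Q(5)\big),\quad k\geq3.
$$
With $\Me(s,t)=\min(s,t)\max(s,t)^{p-1}$, the error attached to $Q$ will be
\begin{equation}\label{Error}
E_Q=\bar\nu_Q^{\,p-1}\bar\beta_Q+\Me(\bar b_Q,F_Q),\qquad F_Q=\sum_{k\geq5}\theta^k\bar h_{Q,k}.
\end{equation}
To sum these errors, we start with a combinatorial lemma. It is a variant of the linear bound for well separated pair decompositions \cite{CK}, and the argument with nested nets is in the spirit of \cite{HM}.

\begin{Le}\label{Counting}
Let $Y\subset\R^d$ be finite and $k\geq3$. The number of cubes $Q$ such that $Y$ meets both $B_Q(4)$ and $B_Q(2^{k+1})\setminus B_Q(5)$ is $O(k\,\#Y)$.
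\end{Le}
\begin{proof}
Choose increasing sets $Y_n\subset Y$, $n\in\Z$, such that $Y_n$ is a maximal subset of $Y$ with mutual distances at least $2^{-n}$. Put $Y_n'=Y_{n+1}\setminus Y_{n-k-2}$. Then $\sum_n\#Y'_n\leq(k+3)\#Y$.

Let $Q\in\D_n$ be a cube in question, and let $y,z\in Y$ lie in the ball and in the annulus, respectively. Choose $y',z'\in Y_{n+1}$ at distances less than $2^{-n-1}$ from them. Then $0<|y'-z'|<2^{k+2-n}$, so at least one of $y'$, $z'$ belongs to $Y_n'$. Thus either $y'\in Y'_n$, or $y'$ is a point of $Y_{n-k-2}$ within distance $2^{k+2-n}$ of $Y'_n$. Since $Y_{n-k-2}$ is $2^{k+2-n}$-separated, there are $O(\#Y_n')$ possibilities for $y'$. Each of them corresponds to $O(1)$ cubes in $\D_n$.
\end{proof}

Let $\kappa=\min(1,p-1)$ and $\psi(s)=\min(s,\sqrt s)$. The function $\psi$ is increasing and subadditive. Put
$$
\Ne(s,t)=\psi(\min(s,t))\,\min\big(1,\max(s,t)\big)^\kappa.
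$$

\begin{Le}\label{Poisson}
For every $k\geq3$, we have $\sum_Q\Ne(b_Q,h_{Q,k})\lesssim kN$.
\end{Le}
\begin{proof}
Let $\lambda>0$, and let $Y$ be the Poisson process with intensity $\mu/\lambda$. The expectation of $\#Y$ is $N/\lambda$. The two sets in Lemma~\ref{Counting} are disjoint, so $Y$ meets both with probability $(1-e^{-b_Q/\lambda})(1-e^{-h_{Q,k}/\lambda})$. Taking expectations in that lemma, we get
\begin{equation}\label{Truncated}
\sum_Q\frac{\min(\lambda,b_Q)\min(\lambda,h_{Q,k})}{\lambda}\lesssim kN.
\end{equation}
Next,
$$
\Ne(s,t)\lesssim\sum_{\lambda=2^j,\ j\in\Z}\min(\lambda^\kappa,\lambda^{-1/2})\,\frac{\min(\lambda,s)\min(\lambda,t)}{\lambda}.
$$
Indeed, for $0<s\leq t$ a single term suffices: take $\lambda\in[t,2t)$ if $t\leq1$, take $\lambda=1$ if $s\leq1<t$, and take $\lambda\in(s/2,s]$ if $s>1$. The coefficients $\min(\lambda^\kappa,\lambda^{-1/2})$ are summable, so \eqref{Truncated} finishes the proof.
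\end{proof}

\begin{Le}\label{Energy}
We have $\sum_QE_Q\lesssim N$. Moreover, for every $\delta>0$,
\begin{equation}\label{BadCubes}
\sum_{Q\colon\beta_Q\geq\delta}\sqrt{\beta_Q}\leq C_\delta N.
\end{equation}
\end{Le}
\begin{proof}
The function $\Me$ increases in each variable. It satisfies $\Me(s,\tau t)\leq\tau^\kappa\Me(s,t)$ for $\tau\leq1$, $\Me(s,2t)\lesssim\Me(s,t)$, and $\Me(\bar s,\bar t)\leq\Ne(s,t)$. Since $F_Q\lesssim\max_k\theta^{k/2}\bar h_{Q,k}$, Lemma~\ref{Poisson} gives
$$
\sum_Q\Me(\bar b_Q,F_Q)\lesssim\sum_{k\geq5}\theta^{k\kappa/2}\sum_Q\Ne(b_Q,h_{Q,k})\lesssim N.
$$
Since $\beta_Q\leq20\nu_Q$, both remaining assertions follow from
\begin{equation}\label{Moment}
\sum_Q\psi(\beta_Q)\,\bar\nu_Q^{\,\kappa}\lesssim N.
\end{equation}
Let $\nu_Q>0$. Averaging over the choice of the center, we get
$$
\beta_Q\leq\frac1{\nu_Qr_Q}\int_{Q^*}\int_{Q^*}|y-z|\,d\mu(y)\,d\mu(z).
$$
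For $y\ne z$, there is a cube $R\ni y$ with $6r_R\leq|y-z|<12r_R$, and then $z\in A_R=B_R(16)\setminus B_R(5)$. Therefore,
$$
\beta_Q\leq12\sum_R\frac{\tau st}{\nu_Q}.
$$
Here $R$ runs over the cubes that meet $Q^*$ and satisfy $\tau=r_R/r_Q\leq8$, and $s\leq t$ are the numbers $\mu(R\cap Q^*)$ and $\mu(A_R\cap Q^*)$ in increasing order. Note that $t\leq\nu_Q$. We claim that
$$
\psi(\tau st/\nu_Q)\,\bar\nu_Q^{\,\kappa}\lesssim\psi(\tau s)\,\bar t^{\,\kappa}.
$$
This is clear if $t\geq1$. If $t<1$, the left hand side is at most $\tau st\,\bar\nu_Q^{\,\kappa}/\nu_Q\leq\tau st^\kappa$, because $x\mapsto\bar x^\kappa/x$ is non-increasing. In this case $\tau s\lesssim\psi(\tau s)$, and the claim follows.

The right hand side of the claim does not decrease if we replace $s$ and $t$ with the smaller and the larger of $b_R$ and $h_{R,3}$. For given $R$ and $\tau$ there are $O(1)$ cubes $Q$, and $\sum_{\tau=2^j\leq8}\psi(\tau s)\lesssim\psi(s)$. By the subadditivity of $\psi$, the sum in \eqref{Moment} is thus bounded by a multiple of $\sum_R\Ne(b_R,h_{R,3})\lesssim N$.
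\end{proof}

We now describe the cubes on which $E_Q$ controls the error.

\begin{Def}\label{Tame}
A cube $Q\in\D_n$ is \emph{relevant} if $\dist(Q,\Omega)\leq r_Q$. It is \emph{$A$-tame} if $|m_n|\leq A$ and $|m_{n+1}|\leq A$ on $B_Q(4)$, and
$$
|K_{n-k}*f|\leq A\theta^kr_Q^{-\gamma}\quad\text{on }Q\quad\text{for all }k\geq0.
$$
\end{Def}

Let $\eta$ be a function on the set of all cubes with values in $\{0,1\}$. We call $Q\in\D_n$ a \emph{switch} if $\eta$ is not constant on the family formed by the children of $Q$ and the cubes of $\D_n$ that meet $B_Q(2)$. The set of switches is denoted by $\Sw$.

\begin{Th}\label{CoreTheorem}
Let $\eta=1$ on all sufficiently small cubes. Assume every relevant cube $Q$ with $\eta(Q)=1$ or $Q\in\Sw$ is $A$-tame. Then
$$
\Big|\int_\Omega\Phi(U)\Big|\lesssim(1+T(\Omega))\Big(N+\sum_{Q\in\Sw}\bar\nu_Q\Big)+\sum_{n\in\Z}\ \sum_{Q\in\Sw\cap\D_n}\ \int_{Q\cap\Omega}|U_n|^p,
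$$
with a constant that depends only on $d$, $\alpha$, $K$, $\Phi$, and $A$.
\end{Th}

\section{Sufficiency: proof of Theorem~\ref{CoreTheorem}}\label{S4}
In this section, implicit constants may depend on $A$. Put $\Delta_n=\Phi(U_n)-\Phi(U_{n-1})$. For a point mass, the corresponding difference is explicit:
\begin{equation}\label{PointMass}
\Phi(tK_{\leq n})-\Phi(tK_{\leq n-1})=\rho_n\Phi(tK),\qquad t\in\R,
\end{equation}
where $\rho_n(x)=(1-\varphi(2^{n+1}x))^p-(1-\varphi(2^nx))^p$. The function $\rho_n$ is Lipschitz and is supported in $\{2^{-n-2}\leq|x|\leq2^{-n}\}$. We compare $\Delta_n$ with an average of such expressions,
$$
G_n(x)=\int_{\R^d}g_n(x,y)\,d\mu(y),\qquad g_n(x,y)=\frac{\rho_n(x-y)\,\Phi\big(m_n(y)K(x-y)\big)}{M_n(y)}.
$$
Note that $M_n>0$ on the support of $\mu$.

\begin{Le}\label{Local}
If $Q\in\D_n$ is $A$-tame and $x\in Q$, then
$$
|\Delta_n(x)-G_n(x)|\lesssim r_Q^{-d}E_Q,\qquad\int_{\R^d}|g_n(x,y)|\,d\mu(y)\lesssim r_Q^{-d}\,\bar\nu_Q.
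$$
\end{Le}
\begin{proof}
By rescaling, we may assume $n=0$. We omit the subscript $Q$ in $\nu$, $\beta$, $b$, $h_k$, $c$, $F$, and $E$, and put $b_0=\mu(B_Q(2))\leq b$. If $b_0=0$, then $\Delta_0(x)=0$ and $g_0(x,\cdot)=0$ $\mu$-almost everywhere, so let $b_0>0$. The location of the supports of the kernels and tameness give
\begin{equation}\label{Pieces}
|K_0*f(x)|\lesssim\bar b_0,\qquad|K_{-k}*f(x)|\lesssim\bar\nu\ \ (k\leq4),\qquad|K_{-k}*f(x)|\lesssim\theta^k\bar h_k\ \ (k\geq5),
\end{equation}
where $k\geq0$. In particular, $|U_0(x)|+|U_{-1}(x)|\lesssim\bar\nu+F$. For $y\in B_Q(4)$, we have $b\leq M_0(y)\leq\nu$ and $|m_0(y)|\lesssim\bar M_0(y)$. Since $\bar t/t$ is non-increasing,
$$
\int|g_0(x,y)|\,d\mu(y)\lesssim\bar\nu^{\,p-1}\int_{B_Q(2)}\frac{\bar M_0}{M_0}\,d\mu\leq\bar\nu^{\,p-1}\bar b_0.
$$
This proves the second assertion. Together with \eqref{Lip} and \eqref{Pieces}, it also yields
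\begin{equation}\label{Crude}
|\Delta_0(x)|+|G_0(x)|\lesssim\bar b_0(\bar\nu+F)^{p-1}.
\end{equation}

Assume first $b_0\leq2\beta$. The right hand side of \eqref{Crude} is $O(\bar\beta\bar\nu^{\,p-1})$ if $F\leq\bar\nu$, and is $O(\bar bF^{p-1})=O(\Me(\bar b,F))$ otherwise. In both cases we are done.

Now let $b_0>2\beta$. Then $c\in B_Q(3)$, since otherwise $\beta\geq b_0$. Hence $\nu-b\leq\beta$, and so $\beta\leq\nu\leq2b$. If $F>\bar b$, the right hand side of \eqref{Crude} is again $O(\Me(\bar b,F))$. We may therefore assume $F\leq\bar b$, and then $\bar\nu^{\,p-1}F\lesssim\Me(\bar b,F)$. Put
$$
m=m_0(c),\qquad H(z,t)=\rho_0(z)\Phi(tK(z)).
$$
Note that $|m|\lesssim\bar\nu$. We will show that both $\Delta_0(x)$ and $G_0(x)$ differ from $H(x-c,m)$ by $O(E)$.

For $0\leq k\leq4$,
$$
K_{-k}*f(x)-mK_{-k}(x-c)=\int\big(K_{-k}(x-z)-\phi_0(c-z)K_{-k}(x-c)\big)f(z)\,dz.
$$
The function in parentheses is Lipschitz in $z$ and vanishes at $z=c$ and outside $Q^*$. So the difference is $O(\beta)$. It is also $O(1)$ by tameness. For $k\geq5$, we have $K_{-k}(x-c)=0$. Consequently,
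$$
|U_j(x)-mK_{\leq j}(x-c)|\lesssim\bar\beta+F,\qquad j=0,-1.
$$
By \eqref{Lip} and \eqref{PointMass}, $|\Delta_0(x)-H(x-c,m)|\lesssim\bar\nu^{\,p-1}(\bar\beta+F)\lesssim E$.

Next, $G_0(x)=\int H(x-y,m_0(y))\,d\pi(y)$, where $d\pi=\chi_{B_Q(4)}M_0^{-1}d\mu$. From $b\leq M_0\leq\nu$ we obtain
$$
0\leq1-\pi(\R^d)\leq\frac\beta\nu,\qquad\int|y-c|\,d\pi(y)\leq\frac\beta b\leq\frac{2\beta}\nu.
$$
For $y\in B_Q(4)$, we have $|m_0(y)-m|\lesssim\min(1,\nu|y-c|)$, and thus $\int|m_0-m|\,d\pi\lesssim\bar\beta$. Finally, $H(z,t)=t_+^pH(z,1)+t_-^pH(z,-1)$, where $t_\pm=\max(\pm t,0)$, and the functions $H(\cdot,\pm1)$ are bounded and Lipschitz. Therefore,
$$
|G_0(x)-H(x-c,m)|\lesssim\bar\nu^{\,p-1}\bar\beta+\bar\nu^{\,p}\frac\beta\nu\lesssim\bar\nu^{\,p-1}\bar\beta,
$$
where we used that $\bar\nu\beta/\nu\leq\bar\beta$ for $\beta\leq\nu$.
\end{proof}

On the support of $\mu$, put $w_n^\pm=(m_n)_\pm^p/M_n$. Then
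$$
g_n(x,y)=\sum_\pm w_n^\pm(y)\rho_n(x-y)\Phi(\pm K(x-y)).
$$
The next lemma controls the variation of these coefficients.

\begin{Le}\label{Variation}
If $Q\in\D_n$ is $A$-tame, then $w_n^\pm\lesssim1$ on $Q$, $\int_Q(w_n^\pm+w_{n+1}^\pm)\,d\mu\lesssim\bar\nu_Q$, and
$$
\int_Q|w_{n+1}^\pm-w_n^\pm|\,d\mu\lesssim E_Q+\int_Q\int_{M_{n+1}(y)}^{M_n(y)}\frac{\bar t^{\,p}}{t^2}\,dt\,d\mu(y).
$$
\end{Le}
\begin{proof}
On $Q$, we have $\mu(Q)\leq M_{n+1}\leq M_n\leq\nu_Q$ and $|m_j|\lesssim\bar M_j$ for $j=n,n+1$. This gives the first two assertions. Since $|m_n-m_{n+1}|\leq M_n-M_{n+1}$,
$$
|w_{n+1}^\pm-w_n^\pm|\lesssim\bar\nu_Q^{\,p-1}\,\frac{\min(1,M_n-M_{n+1})}{M_n}+\bar M_{n+1}^p\Big(\frac1{M_{n+1}}-\frac1{M_n}\Big).
$$
The last term does not exceed $\int_{M_{n+1}}^{M_n}\bar t^{\,p}t^{-2}\,dt$. To handle the first, we use $\phi_n(z)-\phi_{n+1}(z)\leq\phi_n(z)|z|/r_Q$, which gives
$$
M_n(y)-M_{n+1}(y)\leq\beta_Q+M_n(y)\frac{|y-c_Q|}{r_Q},\qquad y\in Q.
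$$
Since $\int_QM_n^{-1}d\mu\leq1$, the integral of $\min(1,M_n-M_{n+1})/M_n$ over $Q$ with respect to $\mu$ is at most $\min(1,2\beta_Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CoreTheorem}]
Let $\eta_n$ be the function that equals $\eta(Q)$ on each $Q\in\D_n$. For $n_1<n_2$,
$$
\eta_{n_2}\Phi(U_{n_2})-\eta_{n_1-1}\Phi(U_{n_1-1})=\sum_{n=n_1}^{n_2}\eta_n\Delta_n+\sum_{n=n_1-1}^{n_2-1}(\eta_{n+1}-\eta_n)\Phi(U_n).
$$
By \eqref{Limits}, the integral of the left hand side over $\Omega$ tends to $\int_\Omega\Phi(U)$ as $n_1\to-\infty$ and $n_2\to+\infty$. The function $\eta_{n+1}-\eta_n$ vanishes outside the switches of $\D_n$, so the second sum is controlled by the last term in the theorem. It remains to bound the integral of the first sum uniformly in $n_1$ and $n_2$.

Put $\tilde G_n(x)=\int\eta_n(y)g_n(x,y)\,d\mu(y)$, and let $Q\in\D_n$ meet $\Omega$. If $Q\notin\Sw$, then $\tilde G_n=\eta(Q)G_n$ on $Q$, and Lemma~\ref{Local} gives $|\eta_n\Delta_n-\tilde G_n|\lesssim r_Q^{-d}E_Q$ there. If $Q\in\Sw$, the two assertions of that lemma give the bound $r_Q^{-d}(E_Q+\bar\nu_Q)$. By Lemma~\ref{Energy},
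\begin{equation}\label{Replace}
\sum_{n\in\Z}\int_\Omega|\eta_n\Delta_n-\tilde G_n|\lesssim N+\sum_{Q\in\Sw}\bar\nu_Q.
\end{equation}
By Fubini's theorem,
\begin{equation}\label{Model}
\sum_{n=n_1}^{n_2}\int_\Omega\tilde G_n=\sum_\pm\int\sum_{n=n_1}^{n_2}v_n^\pm(y)I_n^\pm(y)\,d\mu(y),
\end{equation}
where $v_n^\pm=\eta_nw_n^\pm$ and $I_n^\pm(y)=\int_\Omega\rho_n(x-y)\Phi(\pm K(x-y))\,dx$. The radial profile of $(1-\varphi)^p$ is the distribution function of a probability measure on $[1/2,1]$. So $\rho_{n_1}+\ldots+\rho_n$ is an average of the indicators of the annuli $\{2^{-n-1}t\leq|x|<2^{-n_1}t\}$, and
$$
|I^\pm_{n_1}(y)+\ldots+I^\pm_n(y)|\leq T(\Omega).
$$
Let $n(y)$ be the largest $n\leq n_2$ with $\dist(y,\Omega)\leq2^{-n}$. Then $I_n^\pm(y)=0$ for $n(y)<n\leq n_2$, and the cubes containing $y$ of generations up to $n(y)$ are relevant. If $n(y)<n_1$, the inner sum in \eqref{Model} vanishes. Otherwise, summation by parts bounds its absolute value by
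$$
T(\Omega)\Big(v^\pm_{n(y)}(y)+\sum_{n=n_1}^{n(y)-1}|v^\pm_{n+1}(y)-v_n^\pm(y)|\Big).
$$
The first term in parentheses is $O(1)$ by Lemma~\ref{Variation}. Let $Q\in\D_n$ be relevant. If $Q\in\Sw$, then $|v^\pm_{n+1}-v^\pm_n|\leq w^\pm_n+w^\pm_{n+1}$ on $Q$. If $Q\notin\Sw$, then $|v^\pm_{n+1}-v^\pm_n|=\eta(Q)|w^\pm_{n+1}-w^\pm_n|$ on $Q$. For each $y$, the intervals $(M_{n+1}(y),M_n(y))$ are disjoint. Hence, by Lemma~\ref{Variation}, the absolute value of \eqref{Model} is bounded by a multiple of
$$
T(\Omega)\Big(N+\sum_{Q\in\Sw}\bar\nu_Q+\sum_QE_Q+N\int_0^\infty\frac{\bar t^{\,p}}{t^2}\,dt\Big).
$$
The last integral converges because $p>1$. Lemma~\ref{Energy} and \eqref{Replace} complete the proof.
\end{proof}

\section{End of proof and concluding remarks}\label{S5}
\begin{proof}[Proof of \eqref{SetBesov}]
By homogeneity, we may assume $\|f\|_{\Bes}=1$. A compactly supported function $g\in C^{d+1}$ belongs to $\dot B^d_{1,1}$. The heat kernel description of $\Bes$ and its duality with $\dot B^d_{1,1}$ (see Chapter~2 of \cite{BCD}) therefore give
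$$
\sup_{x,r}\Big|\int g\Big(\frac{x-y}r\Big)f(y)\,dy\Big|\leq C_g.
$$
With $g=\varphi$ and $g=K_0$, this means that $|m_n|\lesssim1$ and $|K_n*f|\lesssim2^{n\gamma}$ for all $n$. So all cubes are $A$-tame with a fixed $A$. We apply Theorem~\ref{CoreTheorem} with $\eta\equiv1$, for which there are no switches.
\end{proof}

We prove \eqref{SetWeak} and \eqref{Intrinsic} together. Let $D=\R^d$ in the first case and $D=\Omega$ in the second. We need to know that a point mass located near $\Omega$ can be detected from $D$.

\begin{Le}\label{Visibility}
In both cases, there are $L\geq30$ and $r_0\in(0,\infty]$ such that
$$
\int_{D\cap\{r\leq|x-c|\leq Lr\}}|K(x-c)|\,dx\gtrsim r^\alpha\qquad\text{whenever }r\leq r_0\text{ and }\dist(c,\Omega)\leq30r.
$$
If $D=\R^d$, one may take $r_0=\infty$.
\end{Le}
\begin{proof}
The claim is clear if $B_{Lr}(c)\subset D$. This settles the case $D=\R^d$. Let $D=\Omega$ and $B_{Lr}(c)\not\subset\Omega$. Since $K$ does not vanish on any hemisphere, by compactness there is $\eps>0$ such that the integral of $|K|$ over $\{\zeta\in S^{d-1}\mid\scalprod\zeta\xi>\eps\}$ is at least $\eps$ for every $\xi$. Let $z\in\partial\Omega$ be closest to $c$. Then $|c-z|\leq Lr$ and $\scalprod{c-z}{n_z}\geq-30r$. By \eqref{Dini}, $c+t\zeta\in\Omega$ whenever $Lr/2<t<Lr$ and
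$$
\scalprod{\zeta}{n_z}>60/L+4\omega(2Lr_0).
$$
We choose $L$ and then $r_0$ so that the right hand side is less than $\eps$, and integrate in polar coordinates.
\end{proof}

If $U=0$ on $D$, there is nothing to prove. Otherwise we normalize
\begin{equation}\label{Normalization}
\|U\|_{L_{p,\infty}(D)}=1.
\end{equation}
Then $N\gtrsim1$ by \eqref{Weak}. The stopping rule is built from the numbers
$$
\Lambda_Q=\max\Big(N(r_Q/r_0)^{\gamma/2},\ \sup_{k\geq0}\theta^k\beta_{Q^{(k)}}\Big),
$$
where the first entry is zero if $r_0=\infty$. Observe that $r_R\beta_R\leq r_Q\beta_Q$ whenever $R^*\subset Q^*$. Hence, if $R$ is a child of $Q$,
\begin{equation}\label{Child}
\Lambda_R=\max(\beta_R,\theta\Lambda_Q),\qquad\theta\Lambda_Q\leq\Lambda_R\leq2\Lambda_Q.
\end{equation}
If $R$ and $Q$ are of the same generation and $|x_R-x_Q|\leq50r_Q$, then $(R^{(k)})^*\subset(Q^{(k+2)})^*$ for all $k\geq0$. Therefore,
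\begin{equation}\label{Neighbor}
\Lambda_R\leq C_0\Lambda_Q,\qquad C_0=4\theta^{-2}.
\end{equation}

\begin{Le}\label{Monopole}
For a relevant cube $Q\in\D_n$, put
$$
X_Q=\sup_{B_Q(4)}\big(|m_n|+|m_{n+1}|+2^{-n\gamma}|K_n*f|\big).
$$
Then $X_Q\lesssim1+\Lambda_Q$.
\end{Le}
\begin{proof}
Let $X$ be the supremum of $X_Q/(1+\Lambda_Q)$ over the relevant cubes. It is finite, since $X_Q\lesssim\nu_Q\leq N$. If $r_Q>r_0$, then $X_Q\lesssim N\leq\Lambda_Q$. Let $r_Q\leq r_0$, and rescale so that $r_Q=1$.

Fix an integer $j$ with $2^{j-2}\geq L+21$, to be specified later. Constants denoted by $C_j$ may depend on $j$, and the other constants do not. Put $P=Q^{(j)}$, $c=c_P$, $m=\int_{P^*}f$, and
$$
Z=\int_{P^*}|z-c|\,d\mu(z)=2^j\beta_P\leq C_j\Lambda_Q.
$$
If $c\notin B_Q(21)$, then $X_Q\lesssim\nu_Q\leq Z\leq C_j\Lambda_Q$. Assume $c\in B_Q(21)$, so that $\dist(c,\Omega)\leq30$. Each of the three terms in $X_Q$ has the form $|\int gf|$, where $g$ is bounded, Lipschitz, and vanishes outside $Q^*\subset P^*$. Comparing $g$ with $g(c)$, we get
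\begin{equation}\label{XviaMass}
X_Q\lesssim|m|+Z.
\end{equation}

To bound $m$, consider the set $W=D\cap\{1\leq|x-c|\leq L\}$, and write $U=U_{-j}+\tilde K*f$ with $\tilde K=K-K_{\leq-j}$. The kernel $\tilde K$ is summable, is supported in $\{|x|\leq2^{j-1}\}$, and equals $K$ for $|x|\leq2^{j-2}$. We have
$$
\int_W|\tilde K(x-z)-K(x-c)|\,dx\leq C_j|z-c|.
$$
For $|z-c|\leq1/2$ this follows from the Lipschitz bound for $\tilde K$ away from the origin, and for the other $z$ from its summability. Since $W\subset B_P(1)$, only the values of $f$ on $P^*$ contribute to $\tilde K*f$ on $W$. Thus
$$
\int_W|\tilde K*f(x)-mK(x-c)|\,dx\leq C_jZ.
$$
The ancestors of $Q$ are relevant, $W\subset B_{Q^{(k)}}(4)$ for $k\geq j$, and $\Lambda_{Q^{(k)}}\leq\theta^{-k}\Lambda_Q$. So, on $W$,
$$
|U_{-j}|\leq\sum_{k\geq j}\theta^{2k}X_{Q^{(k)}}\lesssim\theta^jX(1+\Lambda_Q).
$$
Finally, $\int_W|U|\lesssim1$ by \eqref{Normalization}. Lemma~\ref{Visibility} now gives
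$$
|m|\lesssim\int_W|mK(x-c)|\,dx\lesssim1+C_jZ+\theta^jX(1+\Lambda_Q).
$$
Using \eqref{XviaMass} and taking the supremum over $Q$, we arrive at $X\leq C_j+C\theta^jX$. It remains to choose $j$ with $C\theta^j\leq1/2$.
\end{proof}

\begin{Le}\label{Switches}
The sum of $\bar\nu_Q$ over all cubes with $C_0^{-1}\leq\Lambda_Q\leq C_0$ is $O(N)$.
\end{Le}
\begin{proof}
Put $a_Q=\min(1,\mu(Q))$, $C_1=C_0^2$, and $\Sw'=\{Q\mid C_1^{-1}\leq\Lambda_Q\leq C_1\}$. The number $\bar\nu_Q$ is at most the sum of $a_R$ over the cubes $R$ of the same generation that meet $Q^*$. By \eqref{Neighbor}, it suffices to prove $\sum_{Q\in\Sw'}a_Q\lesssim N$.

Let $\delta=\theta/C_1$ and $\delta'=(1-\theta)/C_1$. Let $\lambda_Q$ be the point of $[\delta,C_1]$ closest to $\Lambda_Q$. Suppose $R$ is a child of $Q$ with $\beta_R<\delta$. By \eqref{Child}, $\lambda_R\leq\lambda_Q$, and even $\lambda_R\leq\theta\lambda_Q\leq\lambda_Q-\delta'$ if $Q\in\Sw'$. Thus, for every child $R$ of $Q$,
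$$
\lambda_R\leq\lambda_Q-\delta'\chi_{\Sw'}(Q)+C_1\chi_{\{\beta_R\geq\delta\}}.
$$
Put $\Sigma_n=\sum_{Q\in\D_n}a_Q$ and $\Sigma_n'=\sum_{Q\in\D_n}a_Q\lambda_Q$. Then $0\leq\Sigma_n\leq N$ and $0\leq\Sigma'_n\leq C_1N$. We multiply the displayed inequality by $a_R\leq1$ and sum over $R\in\D_{n+1}$. Since the sum of $a_R$ over the children of $Q$ is at least $a_Q$, we obtain
$$
\delta'\sum_{Q\in\Sw'\cap\D_n}a_Q\leq\Sigma'_n-\Sigma'_{n+1}+C_1(\Sigma_{n+1}-\Sigma_n)+C_1\#\{R\in\D_{n+1}\mid\beta_R\geq\delta\}.
$$
Summation over $n$ and \eqref{BadCubes} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{DomainTheorem} and~\ref{SetTheorem}]
The necessity of \eqref{Cancellation} follows from \eqref{Weak} and Lemmas~\ref{TestNecessary} and~\ref{TestDini}. By Lemma~\ref{TestDini}, the estimate \eqref{Refined} is a particular case of \eqref{SetWeak}, and $T(\Omega)\lesssim1$ in the setting of \eqref{Intrinsic}. So it remains to prove that, under \eqref{Normalization},
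$$
\Big|\int_\Omega\Phi(U)\Big|\lesssim(1+T(\Omega))N.
$$
Set $\eta(Q)=1$ if $\Lambda_Q\leq1$ and $\eta(Q)=0$ otherwise. Since $\beta_Q\lesssim\min(N,\|f\|_{L_\infty}r_Q^d)$, we have $\eta=1$ on all sufficiently small cubes. By \eqref{Child} and \eqref{Neighbor}, every switch satisfies $C_0^{-1}\leq\Lambda_Q\leq C_0$. If $Q$ is relevant and $\Lambda_Q\leq C_0$, Lemma~\ref{Monopole} gives $X_{Q^{(k)}}\lesssim\theta^{-k}$ for all $k\geq0$. Hence $Q$ is $A$-tame with a fixed $A$, and Theorem~\ref{CoreTheorem} applies. Lemma~\ref{Switches} says that $\sum_{Q\in\Sw}\bar\nu_Q\lesssim N$. We are left with the last term in Theorem~\ref{CoreTheorem}.

Let $Q\in\Sw\cap\D_n$ meet $\Omega$. By tameness, $|U_n|\lesssim r_Q^{-\gamma}$ on $Q$. Therefore,
$$
|U_n|^p\lesssim\min(|U|,r_Q^{-\gamma})^p+\min\big(r_Q^{-d},\,r_Q^{-\alpha}|U-U_n|\big)\quad\text{on }Q.
$$
The kernel $K-K_{\leq n}$ is supported in $B_{r_Q}(0)$ and has $L_1$ norm $O(r_Q^\alpha)$. So the integral of the last summand over $Q$ is $O(\bar\nu_Q)$, and these contributions add up to $O(N)$. It remains to show that
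\begin{equation}\label{Last}
\sum_{Q\in\Sw}\ \int_{Q\cap\Omega}\min(|U|,r_Q^{-\gamma})^p\lesssim N.
\end{equation}
For every measurable $V\subset\Omega$ of finite measure and every $t>0$, \eqref{Normalization} implies
\begin{equation}\label{Log}
\int_V\min(|U|,t)^p\leq p\int_0^t\lambda^{p-1}\min(|V|,\lambda^{-p})\,d\lambda\leq1+\log_+(t^p|V|).
\end{equation}
We group the switches according to the entry at which the maximum defining $\Lambda_Q$ is attained.

Suppose $\Lambda_Q=\theta^k\beta_P$ with $P=Q^{(k)}$. Then $\beta_P\geq C_0^{-1}$, and $\theta^{-k}$ is comparable to $\beta_P$. For a fixed $P$, the number $k$ thus takes $O(1)$ values, and $r_Q^{-d}|P|\leq2^{kd}\lesssim\beta_P^{2p}$. For each $k$, the corresponding switches are disjoint subcubes of $P$ of the same size. By \eqref{Log} with $V=P\cap\Omega$, their contribution to \eqref{Last} is $O(1+\log_+\beta_P)=O(\sqrt{\beta_P})$. By \eqref{BadCubes}, the sum over $P$ is $O(N)$.

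Suppose now $\Lambda_Q=N(r_Q/r_0)^{\gamma/2}$. This happens only if $r_0<\infty$, and then $\Omega$ is bounded. Such switches belong to $O(1)$ generations and satisfy $r_Q^{-d}\lesssim N^{2p}$. By \eqref{Log} with $V=\Omega$, they contribute $O(1+\log_+N)=O(N)$. This proves \eqref{Last}.
\end{proof}

In the proofs of the corollaries, $K$ is the gradient of the fundamental solution of the Laplace equation. It is a positive multiple of $x/|x|^d$, it is smooth and does not vanish away from the origin, and $\nabla v=K*\Delta v$ for every compactly supported distribution $v$.

\begin{proof}[Proof of Corollary~\ref{DomainCorollary}]
The hypothesis on $\Phi$ is \eqref{Cancellation} for this kernel. By Proposition~5.1 in \cite{StDomains}, there is a continuous compactly supported function $v$ on $\R^d$ such that $\nabla v=\nabla u$ on $\Omega$, and $\Delta v$ is a measure whose total variation is bounded by a multiple of $\|\Delta u\|_{L_1(\Omega)}+\|\partial u/\partial n\|_{L_1(\partial\Omega)}$. For small $t>0$, the domains $\Omega_t=\{x\in\Omega\mid\dist(x,\partial\Omega)>t\}$ satisfy \eqref{Dini} with the same function $\omega(r)=\min(1,Cr)$. We apply \eqref{Intrinsic} on $\Omega_t$ to $f=\Delta v*g_\eps$, where $g_\eps$ is a standard mollifier. As $\eps\to0$, the functions $K*f=\nabla v*g_\eps$ converge to $\nabla u$ uniformly on $\Omega_t$. Then we let $t\to0$.
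\end{proof}

\begin{proof}[Proof of Corollary~\ref{SpaceCorollary}]
Here $T(\R^d)=0$, and $f=\Delta u$ is admissible. We apply \eqref{SetBesov} and the standard bound $\|\Delta u\|_{\Bes}\lesssim\|\nabla u\|_{\dot B^{1-d}_{\infty,\infty}}$.
\end{proof}

\begin{Rem}
Two questions remain open. We have not found the least smoothness of $K$ that suffices for \eqref{SetBesov}; Proposition~\ref{Sharpness} shows only that the Lipschitz condition is not enough when $\alpha>2$. We also have not proved \eqref{Intrinsic} for kernels that vanish on a hemisphere. For them Lemma~\ref{Visibility} fails with $D=\Omega$, although \eqref{Refined} is still true.
\end{Rem}

\end{document}
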